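\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\widehat g}
\newcommand{\sA}{\mathsf A}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}

\begin{document}

\title[Generalized $q$-Onsager algebras: a short proof]
{A short proof of the coideal realization\\ of the generalized $q$-Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac and Belliard found the conditions under which the standard coideal
generators of a quantum affine algebra satisfy the relations of a generalized
$q$-Onsager algebra. A short proof of their result is given, the same for every
symmetrizable Cartan matrix. The relations are written as products of commuting
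linear factors, which are applied one at a time. A single identity then yields the
structure constants and shows that the constraints on the boundary parameters are
necessary and sufficient. The coaction follows from the same lemmas.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-Onsager algebra is met in algebraic combinatorics, where it governs
tridiagonal pairs \cite{T1}, and in integrable models with a boundary \cite{B}. Its
two generators obey $q$-Serre relations corrected by terms of lower degree. Baseilhac
and Belliard \cite{BB} attached an algebra $O_q(\g)$ of the same kind to every affine
Lie algebra $\g$. Their main result \cite[Proposition 2.1]{BB} says that the elements
\begin{equation}\label{real}
A_i=c_i\,e_iq_i^{h_i/2}+\overline c_i\,f_iq_i^{h_i/2}+w_i\,q_i^{h_i}
\end{equation}
of $U_q(\g)$ satisfy the relations of $O_q(\g)$ exactly when the $w_i$ solve certain
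polynomial equations. These equations select the integrable boundary conditions of
affine Toda field theory. The proof in \cite{BB} is a direct expansion for each type
of bond, whose details are not displayed.

Other derivations of the relations have since come from quantum symmetric pairs.
Letzter's coproduct method \cite{L} was carried over to the Kac--Moody case by Kolb
\cite{K} and De Clercq \cite{dC}. Chen, Lu and Wang \cite{CLW} reduced the relations
to $q$-binomial identities for $\imath$divided powers. Casper, Kolb and Yakimov
\cite{CKY} used star products and bivariate $q$-Hermite polynomials. The simplest
proof known to us, and the closest to ours, is Carlini's \cite{C}. It treats $w_i=0$
by means of the adjoint action. It relies on explicit formulas for the $\imath$divided
powers \cite{BeW} and their coproducts \cite{CW}, and on their vanishing on
finite-dimensional modules \cite{BeW}. To pass from there to arbitrary $w_i$ one needs
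a further argument, for instance the presentation theorem of \cite{K} combined with
characters. See \cite[\S5.4]{AV} for the place of these parameters in that theory.

In this letter the whole result is derived from the commutation relations, with none
of these tools other than the adjoint action. The $(i,j)$ relation is encoded by a
polynomial $P_{ij}(x,y)$, in which $x$ and $y$ stand for left and right multiplication
by $A_i$. We prove that, for all values of the parameters,
\begin{equation}\label{main}
P_{ij}(L_{A_i},R_{A_i})\,A_j
 =w_j\,P_{ij}(w_i,w_i)\;q_i^{(1-a_{ij})h_i}\,q_j^{h_j}.
\end{equation}
The constraints of \cite{BB} say that the scalar on the right vanishes.

Several ingredients are borrowed. The idea of treating the two root vectors in $A_j$
as extremal vectors for the adjoint action is taken from \cite{C}. Product forms of
relations of this type occur in the work of Baseilhac and Vu \cite{BV1,BV2} and of
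Terwilliger \cite{T3}. The eigenvalues of \eqref{real} on finite-dimensional
$U_q(sl_2)$-modules go back to Koornwinder \cite{Ko}. The splitting of $A_i$ into a
$q$-Weyl pair comes from the equitable presentation \cite{ITW}, and was applied to the
$q$-Onsager algebra in \cite{T2}. Our contribution is the factor-by-factor argument of
Lemmas \ref{module}--\ref{cartan}, which replaces the explicit expansions and also
handles the term $w_jq_j^{h_j}$.

\section{The generalized $q$-Onsager algebras and their realization}

Let $(a_{ij})$ be the extended Cartan matrix of $\g$, or any symmetrizable generalized
Cartan matrix, and let the $d_i$ be coprime positive integers with
$d_ia_{ij}=d_ja_{ji}$. As in \cite{BB}, $q\in\C^*$ is not a root of unity. Fix
$q^{1/2}$, and put $q_i=q^{d_i}$ and $[m]_t=(t^m-t^{-m})/(t-t^{-1})$. We write
$L_a,R_b$ for left and right multiplication, so that $x^ry^s$ evaluated at $(L_a,R_b)$
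is the operator $Z\mapsto a^rZb^s$.

Fix $c_i,\overline c_i\in\C$ and put $\rho_i=c_i\overline c_i$. For $i\neq j$ and
$N=-a_{ij}$, define
\begin{align}
S_{ij}(x,y)&=\sum_{r=0}^{N+1}(-1)^r
 \begin{bmatrix}N+1\\ r\end{bmatrix}_{q_i}x^{N+1-r}y^r
 =\prod_{k=0}^{N}\big(x-q_i^{N-2k}y\big),\label{S}\\
P_{ij}(x,y)&=(x-y)^{\eta}\prod_{\substack{1\le m\le N\\ m\equiv N\ (2)}}
 \Big(x^2-(q_i^m+q_i^{-m})xy+y^2-\rho_i[m]_{q_i}^2\Big),\label{P}
\end{align}
where $\eta=1$ for even $N$ and $\eta=0$ for odd $N$. The second equality in \eqref{S}
is the $q$-binomial theorem. The top-degree part of $P_{ij}$ is $S_{ij}$.

\begin{defn}\label{defO}
$O_q(\g)$ is the unital algebra with generators $\sA_i$ and relations
\begin{equation}\label{rel}
P_{ij}(L_{\sA_i},R_{\sA_i})\,\sA_j=0\qquad(i\neq j).
\end{equation}
\end{defn}

\begin{rem}
In \cite{BB} the relations are written in expanded form, with structure constants
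$\rho_{ij}^k$ whose values are found during the proof. Appendix A expands \eqref{P}
and recovers those relations, correcting three misprints in the listed values.
Part (ii) of Proposition \ref{hom} covers every other choice of the constants.
\end{rem}

\begin{defn}
$U=U_q(\g)$ is generated by $e_i,f_i$ and commuting invertible elements
$K_i^{1/2}=q_i^{h_i/2}$, subject to
\begin{gather*}
K_i^{1/2}e_j=q_i^{a_{ij}/2}e_jK_i^{1/2},\qquad
K_i^{1/2}f_j=q_i^{-a_{ij}/2}f_jK_i^{1/2},\qquad
[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
S_{ij}(L_{e_i},R_{e_i})\,e_j=S_{ij}(L_{f_i},R_{f_i})\,f_j=0\qquad(i\neq j).
\end{gather*}
It is a Hopf algebra in which $K_i^{1/2}$ is group-like and
$\Delta(u)=u\ot K_i^{-1/2}+K_i^{1/2}\ot u$ for $u=e_i,f_i$.
\end{defn}

Put $E_i=c_ie_iK_i^{1/2}$ and $F_i=\overline c_if_iK_i^{1/2}$, so that
$A_i=E_i+F_i+w_iK_i$.

\begin{prop}\label{hom}
For all $c_i,\overline c_i,w_i\in\C$, the identity \eqref{main} holds. Moreover:
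\begin{enumerate}
\item[(i)] There is an algebra homomorphism $O_q(\g)\to U_q(\g)$ with
$\sA_i\mapsto A_i$ if and only if, for every pair $(i,j)$ with $a_{ij}$ odd,
\begin{equation}\label{con}
w_j\prod_{m=1,3,\dots,-a_{ij}}
\Big(w_i^2+c_i\overline c_i\,\frac{q_i^m+q_i^{-m}+2}{(q_i-q_i^{-1})^2}\Big)=0.
\end{equation}
\item[(ii)] If \eqref{con} fails for $(i,j)$, then $Q(L_{A_i},R_{A_i})A_j\neq0$ for
every polynomial $Q$ with top-degree part $S_{ij}$. Thus no other structure constants
give a homomorphism.
\end{enumerate}
\end{prop}

For the proof, fix $i\ne j$ and abbreviate
\[
t=q_i,\quad N=-a_{ij},\quad \kappa=-\rho_i/(t-t^{-1})^2,\quad P=P_{ij},\quad S=S_{ij}.
\]
If $\alpha+\beta=y$ and $\alpha\beta=\kappa$, then the $m$-th quadratic factor in
\eqref{P} equals $(x-t^m\alpha-t^{-m}\beta)(x-t^{-m}\alpha-t^m\beta)$. Hence
\begin{equation}\label{lin}
P(x,y)=\prod_{k=0}^N\big(x-t^{N-2k}\alpha-t^{2k-N}\beta\big).
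\end{equation}

Let $H$ be the algebra with generators $E,F,K^{\pm1}$ and relations
\begin{equation}\label{H}
KE=t^2EK,\qquad KF=t^{-2}FK,\qquad tEF-t^{-1}FE=\kappa(t-t^{-1})(1-K^2),
\end{equation}
and put $A(y)=E+F+yK$. For $\kappa\neq0$ this is $U_t(sl_2)$ with rescaled generators.
For every $\kappa$ it is a Hopf algebra: $K$ is group-like, and $u=E,F$ has coproduct
$u\ot1+K\ot u$ and antipode $-K^{-1}u$.

The elements $E_i,F_i,K_i$ satisfy \eqref{H}. This makes $U$ an $H$-bimodule, and we
drop their index $i$. The remaining relations of $U$ give
\begin{gather}
KE_j=t^{-N}E_jK,\qquad FE_j=t^{-N}E_jF,\qquad S(L_E,R_E)E_j=0,\label{Ej}\\
KF_j=t^{N}F_jK,\qquad EF_j=t^{N}F_jE,\qquad S(L_F,R_F)F_j=0,\label{Fj}\\
KK_j=K_jK,\qquad EK_j=t^NK_jE,\qquad FK_j=t^{-N}K_jF.\label{Kj}
\end{gather}
The Serre relations keep their form because $d_ia_{ij}$ is symmetric: moving all the
Cartan factors to the right produces the same scalar in each term.

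\begin{lem}\label{module}
Let $v$ be a vector in an $H$-module with $Kv=t^{-N}v$ and $Fv=0$. Then
$P(A(y),y)\,v=E^{N+1}v$ for all $y\in\C$.
\end{lem}

\begin{proof}
Choose $\alpha,\beta$ with sum $y$ and product $\kappa$. Then $A(y)=X+Y$, where
$X=E+\alpha K$ and $Y=F+\beta K$. By \eqref{H},
\[
YX=t^2XY+(1-t^2)\kappa .
\]
Consequently $Yu=t^m\beta u$ implies
$Y(X-t^{-m}\alpha)u=t^{m+2}\beta\,(X-t^{-m}\alpha)u$. So the vectors defined by
$u_0=v$ and $u_{k+1}=(X-t^{N-2k}\alpha)u_k$ satisfy $Yu_k=t^{2k-N}\beta u_k$, and
therefore
\[
u_{k+1}=\big(A(y)-t^{N-2k}\alpha-t^{2k-N}\beta\big)u_k .
\]
By \eqref{lin},
\[
P(A(y),y)\,v=u_{N+1}=\prod_{k=0}^N(X-t^{N-2k}\alpha)\,v .
\]
Now apply these commuting factors in the opposite order. Since
$(X-t^{2k-N}\alpha)E^kv=E^{k+1}v$, the result is $E^{N+1}v$.
\end{proof}

\begin{lem}\label{bimodule}
Let $Z$ be an element of an $H$-bimodule $M$ with $KZ=t^{-N}ZK$ and $FZ=t^{-N}ZF$.
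Then, for all $w\in\C$,
\[
P(L_{A(w)},R_{A(w)})\,Z=S(L_E,R_E)\,Z .
\]
\end{lem}

\begin{proof}
The adjoint action of $H$ on $M$ is given by $K\tr z=KzK^{-1}$ and
$u\tr z=uz-(K\tr z)u$ for $u=E,F$. Hence
\[
A(w)\,z=(E+F)\tr z+(K\tr z)\,A(w).
\]
So the linear map $M[y]\to M$, $zy^s\mapsto zA(w)^s$, carries the action of $A(y)$ to
$L_{A(w)}$, and multiplication by $y$ to $R_{A(w)}$. By hypothesis $K\tr Z=t^{-N}Z$
and $F\tr Z=0$. Lemma \ref{module}, read as a polynomial identity in $y$, therefore
gives $P(L_{A(w)},R_{A(w)})Z=E^{N+1}\tr Z$. Finally, $E^k\tr Z$ has $K$-eigenvalue
$t^{2k-N}$, so $E$ acts on it as $L_E-t^{2k-N}R_E$. By \eqref{S},
$E^{N+1}\tr Z=S(L_E,R_E)Z$.
\end{proof}

\begin{lem}\label{cartan}
For all $x,y\in\C$, we have
$P(L_{A(x)},R_{A(y)})\,K_j=P(x,y)\,K^{N+1}K_j$ in $U$.
\end{lem}

\begin{proof}
Fix $y$. Let $V$ be the Verma module of $H$ with basis $v_k=E^kv_0$ ($k\geq0$), where
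$Kv_0=t^{-N}v_0$ and $Fv_0=0$. (The last relation in \eqref{H} defines $Fv_{k+1}$
recursively as a multiple of $v_k$.) Make $U\ot V$ an $H$-bimodule, with $H$ acting on
the left through the coproduct and on the right on the first factor. Put
$Z_k=K^kK_j\ot v_k$. By \eqref{Kj}, $Z_0$ satisfies the hypotheses of Lemma
\ref{bimodule}, and
\[
(L_E-t^{N-2k}R_E)\,Z_k=Z_{k+1}.
\]
Thus $S(L_E,R_E)Z_0=Z_{N+1}$. Lemmas \ref{bimodule} and \ref{module} now give
\begin{equation}\label{tensor}
P(L_{A(y)},R_{A(y)})(K_j\ot v_0)=K^{N+1}K_j\ot P(A(y),y)\,v_0 .
\end{equation}
Since $A(y)^kv_0$ equals $v_k$ plus lower terms, we may identify $V$ with $\C[x]$ in
such a way that $v_0=1$ and $A(y)$ acts as $x$. Then $U\ot V=U[x]$, and
$\Delta A(y)=(E+F)\ot1+K\ot A(y)$ acts as left multiplication by $A(x)$. So
\eqref{tensor} is the required identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hom}]
By \eqref{Ej} and Lemma \ref{bimodule}, the operator $P(L_{A(w)},R_{A(w)})$ kills
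$E_j$. The substitution $(E,F,t)\to(F,E,t^{-1})$ preserves \eqref{H}, $A(w)$, $P$ and
$S$, so by \eqref{Fj} this operator also kills $F_j$. Thus
\begin{equation}\label{roots}
P(L_{A(w)},R_{A(w)})(E_j+F_j)=0\qquad\text{for all }w\in\C.
\end{equation}
Take $w=w_i$ and add $w_j$ times Lemma \ref{cartan} at $x=y=w_i$. This is
\eqref{main}.

(i) As $K^{N+1}K_j$ is invertible, the $(i,j)$ relation holds if and only if
$w_jP(w_i,w_i)=0$. For even $N$ this is automatic, because of the factor $x-y$. For
odd $N$ it is \eqref{con}, because at $x=y=w_i$ the $m$-th factor of \eqref{P} equals
\[
(2-t^m-t^{-m})\Big(w_i^2+\rho_i\,\frac{t^m+t^{-m}+2}{(t-t^{-1})^2}\Big),
\]
and $t^m\neq1$.

(ii) Here we use the triangular decomposition $U\cong U^-\ot U^0\ot U^+$, in which
$U^\pm$ are generated by the $e_l$ and the $f_l$ respectively, and $U^0$ is the
Laurent polynomial algebra in the $K_l^{1/2}$ (see \cite[\S9.1]{CP}). Let
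$p:U\to U^0$ be the associated projection. It kills $f_lU$, $Ue_l$ and all elements of
nonzero degree in the root lattice. Write $Q=P-D$ with $\deg D\le N$. If
$Q(L_{A_i},R_{A_i})A_j=0$, then \eqref{main} gives
\[
D(L_{A_i},R_{A_i})A_j=w_jP(w_i,w_i)K^{N+1}K_j .
\]
On the left, $p$ kills the terms containing $E_j$ or $F_j$. By \eqref{H} and
\eqref{Kj}, the other terms are combinations of $F^aK^bE^cK_j$ with $a,b,c\geq0$ and
$a+b+c\le N$. So $p$ sends the left side into the span of the $K^bK_j$ with $b\le N$.
This forces $w_jP(w_i,w_i)=0$, which is \eqref{con}.
\end{proof}

The coaction \cite[Proposition 2.2]{BB} needs no further calculation.

\begin{prop}\label{coact}
Let $b_i$ be elements of any unital algebra $\mathcal B$, and put
$\widehat A_i=(E_i+F_i)\ot1+K_i\ot b_i\in U\ot\mathcal B$. Then, for $i\neq j$,
\begin{equation}\label{dyn}
P_{ij}(L_{\widehat A_i},R_{\widehat A_i})\,\widehat A_j
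=K_i^{1-a_{ij}}K_j\ot P_{ij}(L_{b_i},R_{b_i})\,b_j .
\end{equation}
In particular, $\delta(\sA_i)=(E_i+F_i)\ot1+K_i\ot\sA_i$ makes $O_q(\g)$ a left
$U_q(\g)$-comodule algebra.
\end{prop}

\begin{proof}
Equation \eqref{roots} and Lemma \ref{cartan} are polynomial identities in $U[w]$ and
$U[x,y]$. Apply $uw^r\mapsto u\ot b_i^r$ to the first and
$ux^ry^s\mapsto u\ot b_i^rb_jb_i^s$ to the second. Their sum is \eqref{dyn}. Taking
$b_i=\sA_i$ shows that $\delta$ is an algebra homomorphism. The comodule axioms hold
on the generators, since $E_i+F_i$ has counit zero and coproduct
$(E_i+F_i)\ot1+K_i\ot(E_i+F_i)$.
\end{proof}

\section{Boundary conditions in affine Toda field theories}

In \cite[Section 3]{BB} the non-local charges of a boundary affine Toda theory are
identified with the elements $A_i$ or $\widehat A_i$, with $c_i=\overline c_i=1$. A
boundary condition is admissible when the charges satisfy \eqref{rel}. We record the
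two resulting criteria, keeping $c_i,\overline c_i$ arbitrary.

\subsection{Scalar boundary parameters}
The only odd entries of an affine Cartan matrix are $-1$ and $-3$. With
$s=q_i+q_i^{-1}$ we have $(q_i-q_i^{-1})^2=(s-2)(s+2)$ and
$q_i^3+q_i^{-3}+2=(s-1)^2(s+2)$. So \eqref{con} becomes
\begin{align*}
a_{ij}=-1:&\quad w_j\Big(w_i^2+\frac{c_i\overline c_i}{q_i+q_i^{-1}-2}\Big)=0,\\
a_{ij}=-3:&\quad w_j\Big(w_i^2+\frac{c_i\overline c_i}{q_i+q_i^{-1}-2}\Big)
\Big(w_i^2+\frac{c_i\overline c_i\,(q_i+q_i^{-1}-1)^2}{q_i+q_i^{-1}-2}\Big)=0 .
\end{align*}
A simple bond imposes the first equation in both directions. A double or quadruple
bond from a long root $i$ to a short root $j$ imposes it for $(i,j)$ only. A triple
bond imposes the first equation for $(i,j)$ and the second for $(j,i)$. The bond of
$a_1^{(1)}$ imposes nothing. This is exactly the list in \cite[Proposition 2.1]{BB}.

\subsection{Boundary operators}
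Since $K_i^{1-a_{ij}}K_j\ne0$, equation \eqref{dyn} shows that the charges
$\widehat A_i$ satisfy \eqref{rel} if and only if the boundary operators $b_i$ do.
Scalar parameters are the case $\mathcal B=\C$, so the solutions of \eqref{con} are
the characters of $O_q(\g)$.

\section{Discussion}

The calculation behind the realization consists of one $q$-Weyl relation and a few
one-step recursions, and its length does not depend on $a_{ij}$. The constraints have
a single source, the Cartan term of $A_j$, whose contribution is given by Lemma
\ref{cartan}. The triangular decomposition enters the proofs only to exclude other
structure constants.

The proofs of \eqref{main} and \eqref{dyn} use nothing about $q$ except $q_i^2\neq1$.
Both identities therefore hold at roots of unity as well, where the criterion for the
homomorphism should be kept in the form $w_jP_{ij}(w_i,w_i)=0$.

\appendix
\section{Structure constants for the affine Lie algebras}

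Write $t=q_i$, $\rho=c_i\overline c_i$, $[m]=[m]_t$ and $N=-a_{ij}$. In
\cite[Definition 2.1]{BB} the $(i,j)$ relation reads
$S_{ij}(L_{\sA_i},R_{\sA_i})\sA_j=D(L_{\sA_i},R_{\sA_i})\sA_j$, where
\[
D(x,y)=\sum_k\rho_{ij}^k\sum_l(-1)^l\gamma_{ij}^{kl}\,x^{N-1-2k-l}y^l .
\]
For $N\le4$ the product \eqref{P} has at most two quadratic factors. Multiplying out,
we find that $S_{ij}-P_{ij}$ has this form. It is zero for $N=0$, and otherwise equals
\begin{align*}
N=1:&\quad \rho,\\
N=2:&\quad \rho[2]^2(x-y),\\
N=3:&\quad \rho\Big((1+[3]^2)(x^2+y^2)-[2](t^2+t^{-2})(t^2+3+t^{-2})\,xy\Big)
 -\rho^2[3]^2,\\
N=4:&\quad \rho[2]^2\Big((t^4+3+t^{-4})(x^3-y^3)-[3][5](x^2y-xy^2)\Big)
 -\rho^2[2]^2[4]^2(x-y).
\end{align*}
These give the constants $\gamma_{ij}^{kl}$ and $\rho_{ij}^k$ listed in the arXiv
version of \cite{BB}, with three corrections.
\begin{itemize}
\item For $N=2$, the factor $(q+q^{-1})^2$ in $\rho^0$ should be $(q_i+q_i^{-1})^2$.
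This matters only for one bond of $a_{2n}^{(2)}$.
\item For $N=3$, the factor $(q^4+1+q^{-4})^2$ in $\rho^1$ should be
$(q^2+1+q^{-2})^2$.
\item For $N=4$, the factor $(q^2+q^{-2})^4$ in $\rho^1$ should be $(q^2+q^{-2})^2$.
\end{itemize}
The corrections are forced. In each case the two versions of the relation differ by a
multiple of $A_j$ or of $[A_i,A_j]$, and these elements are nonzero when
$c_ic_j\neq0$. The constraints on the $w_i$ stated in \cite{BB} need no correction.

\begin{thebibliography}{CLW}

\bibitem[AV]{AV} A. Appel and B. Vlaar, \emph{Boundary transfer matrices arising from
quantum symmetric pairs}, arXiv:2410.21654.

\bibitem[B]{B} P. Baseilhac, \emph{Deformed Dolan--Grady relations in quantum
integrable models}, Nucl. Phys. B 709 (2005), 491--521.

\bibitem[BB]{BB} P. Baseilhac and S. Belliard, \emph{Generalized $q$-Onsager algebras
and boundary affine Toda field theories}, Lett. Math. Phys. 93 (2010), 213--228,
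arXiv:0906.1215.

\bibitem[BV1]{BV1} P. Baseilhac and T. T. Vu, \emph{Analogues of Lusztig's higher order
relations for the $q$-Onsager algebra}, arXiv:1312.3433.

\bibitem[BV2]{BV2} P. Baseilhac and T. T. Vu, \emph{Higher order relations for ADE-type
generalized $q$-Onsager algebras}, arXiv:1312.5897.

\bibitem[BW]{BeW} C. Berman and W. Wang, \emph{Formulae of $\imath$-divided powers in
$U_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra 222 (2018), 2667--2702.

\bibitem[C]{C} Z. Carlini, \emph{A new approach to the $\imath$Serre and Serre--Lusztig
relations for $\imath$quantum groups}, arXiv:2301.00941.

\bibitem[CKY]{CKY} W. R. Casper, S. Kolb and M. Yakimov, \emph{Bivariate continuous
$q$-Hermite polynomials and deformed quantum Serre relations}, arXiv:2002.07895.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A Guide to Quantum Groups}, Cambridge
University Press, 1994.

\bibitem[CLW]{CLW} X. Chen, M. Lu and W. Wang, \emph{A Serre presentation for the
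$\imath$quantum groups}, arXiv:1810.12475.

\bibitem[CW]{CW} X. Chen and W. Wang, \emph{Formulae of $\imath$-divided powers in
$U_q(\mathfrak{sl}_2)$, III}, J. Algebra 619 (2023).

\bibitem[dC]{dC} H. De Clercq, \emph{Defining relations for quantum symmetric pair
coideals of Kac--Moody type}, J. Comb. Algebra 5 (2021), 297--367.

\bibitem[ITW]{ITW} T. Ito, P. Terwilliger and C.-W. Weng, \emph{The quantum algebra
$U_q(\mathfrak{sl}_2)$ and its equitable presentation}, J. Algebra 298 (2006),
284--301.

\bibitem[K]{K} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267
(2014), 395--469.

\bibitem[Ko]{Ko} T. H. Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical
functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. 24 (1993), 795--813.

\bibitem[L]{L} G. Letzter, \emph{Quantum symmetric pairs and their zonal spherical
functions}, Transform. Groups 8 (2003), 261--292.

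\bibitem[T1]{T1} P. Terwilliger, \emph{Two relations that generalize the $q$-Serre
relations and the Dolan--Grady relations}, in Physics and Combinatorics 1999, World
Scientific, 2001, 377--398.

\bibitem[T2]{T2} P. Terwilliger, \emph{The $q$-Onsager algebra and the positive part of
$U_q(\widehat{\mathfrak{sl}}_2)$}, arXiv:1506.08666.

\bibitem[T3]{T3} P. Terwilliger, \emph{The Lusztig automorphism of the $q$-Onsager
algebra}, arXiv:1706.05546.

\end{thebibliography}

\end{document}
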